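\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\renewcommand{\thesection}{\S\arabic{section}.}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Cycles of rational curves, Lyapunov exponents and Stein surfaces with non-Stein conjugates\footnote{{\it Mathematics Subject Classification.} 32E10, 14J26, 32J25, 39A13.}
\footnote{{\it Key words and phrases.} Stein surfaces, Ueda theory, $q$-Painlev\'e equations, Lyapunov exponents.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When is the complement of a curve $D$ on a projective surface a Stein manifold? The delicate case is $D^2=0$, where Serre's example shows that the complement can be Stein without being affine (\cite{Ha}, Chapter VI, \S 3). We settle this case when $D$ is a cycle of rational curves and $\OO(D)$ has degree $0$ on every component. The spaces of initial conditions of the $q$-Painlev\'e equations are complements of this kind \cite{S}.

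The normal bundle of such a cycle is determined by a number $q\in\C^*$. For $|q|\ne1$ the complement is strongly pseudoconvex. This is due to Ueda \cite{U2} for an irreducible cycle and to Koike \cite{K} in general. For $|q|=1$ one meets the small divisors $q^n-1$, as in the theory of Arnold \cite{Ar} and Ueda \cite{U1} for smooth curves. Koike \cite{K} proved that $\OO(D)$ is unitary flat near $D$ if $q$ satisfies a Diophantine condition. This left open the numbers on the unit circle that are neither Diophantine nor roots of unity.

We prove that on a projective surface no arithmetic condition is needed: $\OO(D)$ is unitary flat near $D$ whenever $|q|=1$. So $\OO(D)$ has a smooth metric of semipositive curvature exactly when $|q|=1$. The complement is Stein exactly when $|q|\neq 1$ and it contains no complete curve (\S 5).

This criterion is not algebraic, and no algebraic criterion exists. In \S 6 we give a smooth rational surface over $\Q(\sqrt2)$ that is Stein for one embedding of the field in $\C$ and has only constant holomorphic functions for the other. The existence of a K\"ahler metric of non-negative Ricci curvature on its compactification also depends on the embedding.

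The proof avoids small divisors. To a point $p$ of the complement we attach a linear $q$-difference equation. If $|q|=1$, it is a cocycle over a rotation, and its Lyapunov exponent is a plurisubharmonic function of $p$. We show that near $D$ this function is pluriharmonic with a logarithmic pole.

The interpretation of these surfaces by difference equations goes back to Jimbo--Sakai \cite{JS} and Arinkin--Borodin \cite{AB}, and we use the form given to it by Rains \cite{R}. The use of subharmonicity of Lyapunov exponents is due to Herman \cite{He}, that of their convexity and integral slopes to Avila \cite{Av}, and their analyticity in the dominated case to Ruelle \cite{Ru}. We prove what we need from these works. Smooth elliptic curves and divisors of additive type are not treated here.

\section{Reduction to plane cubics.}

A {\it cycle} is a rational curve with one node, or a polygon of smooth rational curves meeting transversally. A line bundle of degree $0$ on each component of a cycle is flat. It is determined by its monodromy in $\C^*$, which we call its {\it constant}. The constant is replaced by its inverse when the cycle is oriented the other way.

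We use two standard facts. The smooth points on a component form a copy of $\C^*$, and for two of them $\OO(z_1-z_2)$ has constant $(z_1/z_2)^{\pm1}$. A line bundle of non-negative degree on each component and of total degree $d>0$ has $h^0=d$ and $h^1=0$.

Let $S$ be a smooth complex projective surface and $D\subset S$ a cycle with $D\cdot D_i=0$ for every component $D_i$. Then $D$ is nef and $K\cdot D_i=0$. Let $q$ be the constant of $\OO_D(D)$.

\begin{stmt}{Lemma (1.1)}
One of the following holds.

{\rm (i)} A multiple of $D$ is the divisor of a holomorphic function on a neighbourhood of $D$.

{\rm (ii)} Contracting successively $-1$-curves disjoint from $D$, we get a surface $X$ with $D\in|-K_X|$ that has a birational morphism $\pi:X\to\P^2$.
\end{stmt}

\Proof We may assume that every $-1$-curve meets $D$.

Suppose that there is an effective pluricanonical divisor. Each of its components has intersection $0$ with $D$, and every $-1$-curve is among them. So $S$ is minimal. By the Hodge index theorem it is not of general type. If it is properly elliptic, $K\cdot D=D^2=0$ shows that $D$ supports a fibre. Otherwise it is a K3 or an Enriques surface, since it contains a rational curve, and $|D|$ or $|2D|$ is an elliptic pencil. Hence (i) holds.

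In the remaining case $S$ is birationally ruled. It is rational, because a fibre of a ruling contains no cycle. Then $H^0(K+D)\simeq H^0(\OO_D)$, so there is an effective $E\sim K+D$ disjoint from $D$. We have $K\cdot E=E^2\le0$ by the Hodge index theorem. If $E^2<0$, a component $\Gamma$ of $E$ has $K\cdot\Gamma<0$. It is orthogonal but not proportional to $D$, so $\Gamma^2<0$. Thus it is a $-1$-curve disjoint from $D$, which we excluded. If $E^2=0$ and $E\neq0$, multiples of $E$ and $D$ are linearly equivalent, and (i) holds.

If $E=0$, then $-K=D$ is nef and $K^2=0$. No curve has self-intersection less than $-2$, so $S$ is a non-trivial blow-up of $F_0$, $F_1$ or $F_2$, in the last case away from the negative section. It therefore dominates $\P^2$.

\medskip
Until the end of \S 4 we are in case (ii). At each step of $\pi$, the contracted curve is a component of the cycle or meets it transversally at one smooth point. So $C=\pi(D)$ is a plane cubic that is a cycle, and $D\to C$ contracts chains to nodes. The sheaf $N=\pi_*\OO_D(D)$ is a line bundle on $C$ with constant $q$. We put $M=\OO_C(1)$ and write $s$ for a local equation of $C$ in $\P^2$.

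\begin{stmt}{Lemma (1.2)}
There is an effective Cartier divisor $Z$ on $C$ with $\OO(Z)=M^3\otimes N^{-1}$ and the following property. If $\zeta$ is holomorphic on an open set $\Omega\subset\P^2$ and $\zeta|_C$ is an equation of $Z$, then $\zeta/s$ is holomorphic on $\pi^{-1}(\Omega)\setminus D$.
\end{stmt}

\Proof Since $R^1\pi_*\OO_X=0$, we have $\pi_*\OO_X(D)/\OO_{\P^2}=N$. The inclusion $\pi_*\OO_X(D)\subset\OO_{\P^2}(C)$ induces a map $N\to M^3$ that is an isomorphism outside a finite set. Let $Z$ be its divisor. The class of $\zeta/s$ in $\OO_{\P^2}(C)/\OO_{\P^2}$ lies in $N$, so $\zeta/s$ is a section of $\pi_*\OO_X(D)$.

\medskip
Our construction needs a smooth point of $C$ in $Z$. There is one exceptional family. Let the group $\mu_3$ of cube roots of unity act on $\P^2$ with weights $(0,1,2)$.

\begin{stmt}{Lemma (1.3)}
Suppose that for no choice of $\pi$ does $Z$ contain a smooth point of $C$. Then $X$ is the minimal resolution of $X'/\mu_3$, where $X'$ is the blow-up of $\P^2$ at one free orbit on each side of the coordinate triangle. The cycle $D$ is the total transform of the image of the triangle $D'\subset X'$, and $\OO_{D'}(D')$ has constant $q$.
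\end{stmt}

\Proof By Lemma (1.2) no smooth point of $C$ is blown up. Each exceptional curve carries at most one later centre, since self-intersections on $X$ are at least $-2$. Hence the centres over a node that is blown up are successive points of one branch of $C$, followed by one smooth point of the cycle. All but the last add a component to the cycle. There are nine centres, and $C$ has as many components as nodes. So $D$ has at least nine components.

We can choose $\pi$ so that $C$ is a triangle. Number the components cyclically so that a $-1$-curve $e$ meets $D_0$. Then $D_{-1}+2D_0+2e+D_1$ is a fibre of a ruling. The curves $D_{\pm2}$ are sections, and $D_3$ has multiplicity one in another fibre. Contract every fibre to one component, keeping $D_3$ and one of $D_{\pm1}$. The two choices give $F_a$ and $F_{a\pm1}$ with both indices at most $2$, so one of them is $F_1$. There the cycle consists of two fibres and two disjoint sections. Contracting the negative section gives a triangle.

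Now each side carries three centres, and the centres on the cubic over one vertex follow a single side. So each vertex carries three centres, the last a smooth point of the cycle. Omitting these last three, we get the toric surface whose boundary has self-intersections $(-2,-2,-1)$ repeated three times. It is the minimal resolution of $\P^2/\mu_3$, and $X$ is its blow-up at one point inside each $-1$-curve.

Finally, the quotient map and the resolution are crepant, and $D'$ maps to its image bijectively on components and on nodes. So the constants agree.

\section{A difference equation attached to a point of the plane.}

Until the end of \S 4 we assume that $|q|=1$ and that $Z$ contains a smooth point $u$ of $C$. We set
$$A'=M(-u),\qquad A=A'\otimes N^{-1}.$$
Both have total degree $2$, and they have the same non-negative degree on each component. Fix a section $\Delta$ of $M^2\otimes A$ with divisor $Z-u$.

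Let $\Sigma$ be the set of smooth points of $C$ on the components where $A$ has positive degree. It consists of one or two copies of $\C^*$. Define involutions $\iota,\iota'$ of $\Sigma$ by
$$z+\iota z\in|A|,\qquad z+\iota'z\in|A'|,$$
and put $\tau=\iota'\iota$. Then $\OO(\tau z-z)=N$. Fix a component $\Sigma_0=\C^*$ of $\Sigma$, with coordinate $z$. On $\Sigma_0$ the map $\tau$ is the rotation $z\mapsto q^{\pm1}z$. We notice that {\it the points $\iota z$, $\tau z$ and $u$ are collinear}.

Let $a_0\neq0$ be a section of $A$ vanishing at the node $z=0$. A section vanishing at $y\in\Sigma$ has divisor $y+\iota y$, so $a_0$ has no zero on $\Sigma$. We trivialize $A$ on $\Sigma$ by $a_0$. Then every element of $H^0(A)$ is an $\iota$-invariant function. We also fix an algebraic trivialization of $M$ on $\Sigma$.

Sections of $A$ restrict on $\Sigma_0$ to polynomials of degree at most $1$ or at most $2$, and we may take $a_0=z$ there. For $x\in\Sigma_0$, the meromorphic section $z/(z-x)$ vanishes at both ends of $\Sigma_0$, so it extends by zero to $C$. Hence $H^0(A(x))$ is spanned by $H^0(A)$ and the function $\varphi_x$ that equals $1/(z-x)$ on $\Sigma_0$ and $0$ on $\Sigma\setminus\Sigma_0$.

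For $p\in\P^2$ let $\ell=(\ell_1,\ell_2)$ be a basis of the linear forms vanishing at $p$. Locally we choose it to depend holomorphically on $p$. We consider the equation
\begin{equation*}
\ell\wedge m:=\ell_1m_2-\ell_2m_1=\Delta,\qquad m=(m_1,m_2)\in H^0(M\otimes A)^{2}.\tag{2.1}
\end{equation*}

\begin{stmt}{Lemma (2.2)}
{\rm (i)} For $p\notin C$, equation {\rm (2.1)} has a solution depending locally holomorphically on $p$. It is unique up to adding $a\ell$ with $a\in H^0(A)$.

{\rm (ii)} Near $p_0\in C$ there is a solution $m=m^0+(\zeta/s)\,m^1$, where $m^0,m^1,\zeta$ are holomorphic in $p$ and $\zeta|_C$ is an equation of $Z-u$.

{\rm (iii)} If $p_0$ is a smooth point of $C$, then $m^1=\varphi\ell$ at $p=p_0$, where $\varphi\in H^0(A(p_0))$ has a pole at $p_0$.
\end{stmt}

\Proof Let $\Omega$ be a small ball in $\P^2$. On $\Omega\times C$ the sections $\ell_1,\ell_2$ are a regular sequence that cuts out the diagonal copy $\Gamma$ of $C\cap\Omega$. So the Koszul complex
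$$0\to A\to(M\otimes A)^{2}\to M^2\otimes A\to (M^2\otimes A)|_\Gamma\to0$$
is exact, and $H^1(C,A)=0$. It follows that a holomorphic family $b(p)\in H^0(M^2\otimes A)$ has the form $\ell\wedge m$, with $m$ holomorphic, as soon as $b(p)$ vanishes at the point $p$ for every $p\in C\cap\Omega$. For $\Omega$ disjoint from $C$ the same complex gives (i).

Choose $b\in H^0(M^2\otimes A)$ not vanishing at $p_0$. Choose $\zeta$ such that $\Delta=\zeta b$ on $C$ near $p_0$. We can then solve
$$\ell\wedge m^0=\Delta-\zeta(p)b,\qquad \ell\wedge m^1=s(p)b,$$
which proves (ii).

At a smooth point $p_0$ the forms $\ell_1,\ell_2$ generate $M(-p_0)$, and $\ell\wedge m^1=0$. So $m^1=\varphi\ell$ with $\varphi\in H^0(A(p_0))$. Suppose that $\varphi\in H^0(A)$. Differentiate $\ell\wedge(m^1-\varphi\ell)=s(p)b$ at $p_0$, transversally to $C$. We get $b=\ell\wedge m'$ for some $m'$, so $b$ vanishes at $p_0$. This contradiction proves (iii).

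\medskip
For a row $v=(v_1,v_2)$ let $v^\perp$ be the column ${}^t(-v_2,v_1)$. Let $B(z)$ be the matrix with rows $\ell(z)$ and $m(z)$. For $z\in\Sigma_0$ we define
\begin{equation*}
T(z)={\rm adj}\,B(\iota z)\cdot B(z)=\ell^\perp(\iota z)\,m(z)-m^\perp(\iota z)\,\ell(z).\tag{2.3}
\end{equation*}
Our difference equation is $v(\tau z)=T(z)v(z)$. The matrix $T$ is holomorphic on $\Sigma_0$ and linear in $m$, and
\begin{equation*}
\det T(z)=\Delta(z)\Delta(\iota z),\qquad \ell(\iota z)\,T(z)=\Delta(\iota z)\,\ell(z).\tag{2.4}
\end{equation*}
If we substitute $\varphi\ell$ for $m$, the right side of (2.3) becomes
\begin{equation*}
\bigl(\varphi(z)-\varphi(\iota z)\bigr)\,\ell^\perp(\iota z)\,\ell(z).\tag{2.5}
\end{equation*}
This vanishes for $\varphi\in H^0(A)$, so $T$ does not depend on the choice of $m$. Replacing $\ell$ by $\ell g$ replaces $m$ by $mg/\det g$ and $T$ by $g^{-1}Tg$. Thus a point $p\notin C$ determines $T$ up to conjugation by a constant matrix. Near $C$, Lemma (2.2) gives
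\begin{equation*}
T=T^0+(\zeta/s)\,T^1,\tag{2.6}
\end{equation*}
with $T^0$ and $T^1$ holomorphic in $(p,z)$.

\begin{stmt}{Lemma (2.7)}
There is $R>0$ such that the following holds for all but finitely many $x\in\Sigma_0$. If $\ell$ is taken at $p=x$, the rational function
$$\mu_x(z)=\bigl(\varphi_x(z)-\varphi_x(\iota z)\bigr)\,\ell(\tau z)\,\ell^\perp(\iota z)$$
has divisor $[\tau^{-1}x]-[x]$ on the region $R<|z|<\infty$, the terms outside the region being omitted.
\end{stmt}

\Proof If $\Sigma\ne\Sigma_0$, the first factor is $1/(z-x)$. If $\Sigma=\Sigma_0$, then $\iota z=h/z$ for a constant $h$, and the first factor is
$$\frac{h/z-z}{(z-x)(h/z-x)}.$$
So, apart from the fixed points of $\iota$, its divisor is the part of $-[x]-[\iota x]$ lying on $\Sigma_0$.

Let $P(z)\in\C^3$ be the lift of $z$ given by the trivialization of $M$, and let $\tilde u$ be a lift of $u$. By collinearity,
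$$P(\iota z)=\alpha(z)P(\tau z)+\beta(z)\tilde u$$
with rational functions $\alpha$ and $\beta\neq0$ independent of $x$. Therefore
$$\ell(\tau z)\,\ell^\perp(\iota z)=\beta(z)\,\lambda_x(\tau z),\qquad \lambda_x=\ell_1(\tilde u)\ell_2-\ell_2(\tilde u)\ell_1 .$$
The form $\lambda_x$ defines the line through $u$ and $x$, so its divisor on $C$ is $u+x+\iota'x$. Apart from $\tau^{-1}u$, the divisor of $\lambda_x\circ\tau$ is thus the part of $[\tau^{-1}x]+[\iota x]$ lying on $\Sigma_0$.

We take $R$ larger than the moduli of the following points, as far as they are defined and lie on $\Sigma_0$: the zeros and poles of $\beta$, the fixed points of $\iota$, and $u$, $\iota u$, $\tau^{-1}u$.

\section{The Lyapunov exponent.}

Put $T_n(z)=T(\tau^{n-1}z)\cdots T(\tau z)T(z)$. For $p\notin C$ and $r>0$ we set
$$L(p,r)=\lim_{n\to\infty}\frac1n\int_0^{2\pi}\log\|T_n(re^{i\theta})\|\,\frac{d\theta}{2\pi}.$$
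Since $\tau$ is a rotation, the integrals are subadditive in $n$. So the limit exists, and it is a decreasing limit along the powers of $2$. It is finite by (2.4). Each integral is plurisubharmonic in $p$ and convex in $\log r$, so the same is true of $L$.

We fix $r_0>R$, with $R$ as chosen in the proof of Lemma (2.7), and define
$$G(p)=L(p,r_0).$$

\begin{stmt}{Proposition (3.1)}
The function $G\circ\pi$ extends to a plurisubharmonic function on $X\setminus D$.
\end{stmt}

\Proof It suffices to bound $G$ from above near each point of $X\setminus D$ that lies over a point $p_0\in C$. Put $t=\zeta/s$. If $p_0\ne u$, then $t$ is locally bounded by Lemma (1.2), and so is $T$ by (2.6).

Let $p_0=u$. Take coordinates $(\eta,s)$ centred at $u$ and put $\varepsilon=|\eta|+|s|$. Since $\eta\zeta$ is an equation of $Z$, Lemma (1.2) shows that $\varepsilon|t|$ is locally bounded. For $|z|=r_0$ we use the norm
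$$\|v\|_z=|\ell(z)v|+\varepsilon|v|$$
on $\C^2$. Below, $c$ denotes constants independent of $p$ and $z$.

At $p=u$ the matrix $T^1$ has the form (2.5), with a scalar factor that is bounded on the circle. Both $T^1$ and $\ell$ differ from their values at $u$ by $O(\varepsilon)$. So $|T^1v|\le c\|v\|_z$, and
$$\varepsilon|Tv|\le\varepsilon|T^0v|+\varepsilon|t|\,|T^1v|\le c\|v\|_z .$$
At $p=u$ the row $\ell(\tau z)$ is a multiple of the non-zero row $\ell(\iota z)$, by collinearity. Hence $\ell(\tau z)=\nu(z)\ell(\iota z)+O(\varepsilon)$ with $\nu$ bounded. By (2.4),
$$|\ell(\tau z)Tv|\le|\nu(z)\Delta(\iota z)|\,|\ell(z)v|+c\,\varepsilon|Tv|\le c\|v\|_z .$$
Thus $\|T(z)v\|_{\tau z}\le c\|v\|_z$. For fixed $p$ these norms are equivalent to the Euclidean norm, uniformly in $z$. So $G(p)\le\log c$.

\section{Behaviour along the cubic.}

\begin{stmt}{Lemma (4.1)}
Let $Q(p,z)$ be a $2\times2$ matrix, holomorphic near $\{p_0\}\times\{|z|=r\}$. Suppose that $Q(p_0,z)=v(z)\lambda(z)$, with a holomorphic column $v$ and a holomorphic row $\lambda$. Suppose that $\lambda(\tau z)v(z)$ has no zero on the circle and has winding number $k$. Then for $(p,\rho)$ near $(p_0,r)$, the Lyapunov exponent of $Q$ on $|z|=\rho$ equals $H(p)+k\log\rho$, where $H$ is pluriharmonic.
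\end{stmt}

\Proof Consider the affine Banach space of bounded holomorphic columns $e(z)$ on a thin annulus around the circle that satisfy $\lambda e=1$. Put
$$(\Phi_pe)(\tau z)=\frac{Q(p,z)e(z)}{\lambda(\tau z)Q(p,z)e(z)} .$$
The map $\Phi_{p_0}$ is constant. By the implicit function theorem, $\Phi_p$ has a fixed point $e_p$ that is holomorphic in $p$ near $p_0$. So
$$Q(p,z)e_p(z)=\mu(p,z)e_p(\tau z),$$
where $\mu$ is holomorphic and $\mu(p_0,z)=\lambda(\tau z)v(z)$.

The frame $(e_p,\lambda^\perp)$ has determinant $1$. In this frame $Q$ is triangular, with diagonal entries $\mu$ and $\det Q/\mu$. The second is the smaller in modulus, because $\det Q(p_0,z)=0$. Hence the exponent is the mean of $\log|\mu(p,z)|$ over $|z|=\rho$. Since $\mu$ has no zero, this mean has the stated form.

\begin{stmt}{Proposition (4.2)}
For all but finitely many $x\in\Sigma_0$, the function $G+\log|s|$ extends pluriharmonically to a neighbourhood of $x$ in $\P^2$.
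\end{stmt}

\Proof Let $x\notin Z$ be as in Lemma (2.7). The matrix $Q=sT$ is holomorphic near $\{x\}\times\Sigma_0$, and its exponent is $L+\log|s|$. By Lemma (2.2) (iii), (2.5) and (2.6),
$$Q(x,z)=c\,\bigl(\varphi_x(z)-\varphi_x(\iota z)\bigr)\,\ell^\perp(\iota z)\,\ell(z),\qquad c\ne0 .$$

Choose $r_1,r_2$ with $R<r_1<r_0<r_2$, such that the two circles $|z|=r_j$ avoid $x$ and $\iota x$. Since $|\tau^{-1}x|=|x|$, the function $\mu_x$ has no zero or pole on these circles. Between them it has as many zeros as poles. So it has the same winding number $k$ on both.

By Lemma (4.1), for $p\notin C$ near $x$ we have
$$L(p,\rho)+\log|s(p)|=H_j(p)+k\log\rho\qquad\mbox{for $\rho$ near $r_j$}.$$
A convex function with the same slope at both ends of an interval is affine on it. Therefore $G+\log|s|=H_1+k\log r_0$.

\section{Neighbourhoods of the cycle.}

\begin{stmt}{Lemma (5.1)}
Let $D\subset S$ be as in \S 1, and let $G$ be plurisubharmonic on $S\setminus D$. Let $\sigma$ denote a local equation of $D$. Suppose that $G+\log|\sigma|$ extends pluriharmonically near every point of a non-empty Zariski open set $D^\circ$ of smooth points of $D$. Then it does so near every point of $D$.
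\end{stmt}

\Proof A connected component $F$ of $D\setminus D^\circ$ is a point or a chain of $-2$-curves. A chain contracts to a rational double point, and $\OO(D)$ has degree $0$ on its components. So in both cases $D$ has a single equation $\sigma$ near $F$. Put $\psi=G+\log|\sigma|$.

Let $\Omega_F$ be the inverse image of a small ball around the point to which $F$ contracts. For small $\epsilon\in\C$, the boundary of the curve $Y_\epsilon=\Omega_F\cap\{\sigma=\epsilon\}$ lies near $D^\circ$, where $d^c\psi$ is closed. So
$$I_F=\int_{\partial Y_\epsilon}d^c\psi$$
does not depend on $\epsilon$. Taking $\epsilon\neq0$, we see that $I_F\ge0$, because $\psi$ is subharmonic on $Y_\epsilon$.

Now take $\epsilon=0$. The functions $\psi$ are the weights of a flat metric on $\OO(D)|_{D^\circ}$, and $1/\sigma$ is a frame over $\Omega_F$. By Stokes' theorem, $\sum_FI_F$ is a positive multiple of $\deg\OO_D(D)=0$. Hence every $I_F$ is $0$, and $\psi$ is harmonic on $Y_\epsilon$ for small $\epsilon\ne0$. Every component of such a curve has a boundary, so $\psi$ is bounded near $F$ by the maximum principle.

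Off $D$ take local coordinates $(y,\sigma)$. We have $\psi_{y\bar y}=0$, and positivity of $dd^c\psi$ gives $\psi_{y\bar\sigma}=0$. So the distribution $\psi_{\sigma\bar\sigma}$ is constant along the curves $Y_\epsilon$. It vanishes near their boundaries, and hence everywhere. Thus $\psi$ is bounded and pluriharmonic off $D$, and it extends pluriharmonically.

\begin{stmt}{Theorem (5.2)}
Let $D\subset S$ be as in \S 1, with $|q|=1$. Then $\OO(D)$ is unitary flat on a neighbourhood of $D$. That is, $D$ has local equations $w_j$ whose ratios are constants of modulus $1$.
\end{stmt}

\Proof It is enough to find a function $G$ on a punctured neighbourhood of $D$ such that $G+\log|\sigma|$ is pluriharmonic across $D$. Indeed, $G$ is then locally $-\log|w_j|$ for a local equation $w_j$.

In case (i) of Lemma (1.1) there is a function $f$ with divisor $bD$, and we take $G=-b^{-1}\log|f|$. In case (ii), if $Z$ contains a smooth point of $C$ for some $\pi$, we apply Propositions (3.1), (4.2) and Lemma (5.1).

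Otherwise we are in the situation of Lemma (1.3), and the previous case applies to $X'$. Average the function obtained there over $\mu_3$. The average descends to a plurisubharmonic function on $X\setminus D=(X'\setminus D')/\mu_3$. The action is free at the smooth points of $D'$, so Lemma (5.1) applies again.

\medskip
Off the unit circle we use the following known result.

\begin{stmt}{Theorem (5.3) {\rm (Ueda \cite{U2}, Koike \cite{K})}}
Let $|q|\neq1$. Then there are a neighbourhood $V$ of $D$ and a strictly plurisubharmonic function on $V\setminus D$ that tends to $+\infty$ along $D$. Moreover, a plurisubharmonic function on a punctured neighbourhood of $D$ that is $O(|\log|\sigma||)$ is constant near $D$.
\end{stmt}

\begin{stmt}{Theorem (5.4)}
Let $D$ be a cycle of rational curves on a smooth complex projective surface $S$, such that $\OO(D)$ has degree $0$ on every component. Let $q$ be the constant of $\OO_D(D)$, and put $U=S\setminus D$.

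{\rm (i)} The bundle $\OO(D)$ has a smooth Hermitian metric of semipositive curvature if and only if $|q|=1$.

{\rm (ii)} The surface $U$ is Stein if and only if $|q|\ne1$ and $U$ contains no complete curve.

{\rm (iii)} If $|q|=1$ and $q$ is not a root of unity, every holomorphic function on $U$ is constant.
\end{stmt}

\Proof Let $s_D$ be the canonical section of $\OO(D)$.

Suppose that $|q|\ne1$. For a semipositive metric, $-\log\|s_D\|$ would contradict the second assertion of Theorem (5.3). By the first assertion and Grauert's theorem \cite{G}, $U$ is a proper modification of a Stein space. So it is Stein exactly when it contains no complete curve.

Suppose that $|q|=1$, and put $G=-\log|w_j|$ near $D$. Let $\chi(t)$ be a smooth convex non-decreasing function that is constant for $t\le c$ and equals $t$ for $t\geq c+2$, where $c$ is large. Then $\chi(G)$ extends by a constant to a plurisubharmonic function on $U$. The formula $\|s_D\|=e^{-\chi(G)}$ defines a smooth semipositive metric.

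Let $f$ be holomorphic on $U$, and let $\rho\ge0$ be smooth with compact support in $(c,\infty)$. The form $\rho(G)\,i\partial G\wedge\bar\partial G$ is closed and has compact support. Hence
$$\int\rho(G)\,i\partial G\wedge\bar\partial G\wedge i\partial\bar\partial|f|^2=0 .$$
The integrand is non-negative, so $df\wedge dw_j=0$ near $D$. Thus global holomorphic functions do not give local coordinates there, and $U$ is not Stein.

We may take the charts to be polydiscs in which $w_j$ is a coordinate or the product of the two coordinates. The level sets of $w_j$ are then connected, so $f=\sum_{k\in{\mathbb Z}}a_{j,k}w_j^k$. For fixed $k$, the numbers $a_{j,k}$ form a flat section of a line bundle on $D$ with constant $q^{\pm k}$. They vanish unless $q^k=1$. This proves (iii).

\section{Conjugate surfaces.}

For a variety $Y$ over a field $K$ and an embedding $\gamma:K\to\C$, let $Y_\gamma$ be the corresponding complex variety. A smooth curve is Stein if and only if it is affine, so for curves Steinness does not depend on $\gamma$. For surfaces it does.

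\begin{stmt}{Theorem (6.1)}
Let $K$ be a totally real number field, and let ${\mathcal P}$ be any set of embeddings of $K$. There are a smooth projective rational surface $X$ over $K$ and an open subset $U$ with the following properties.

{\rm (i)} For $\gamma\in{\mathcal P}$, the surface $U_\gamma$ is Stein, and $X_\gamma$ has no K\"ahler metric of non-negative Ricci curvature.

{\rm (ii)} For $\gamma\notin{\mathcal P}$, every holomorphic function on $U_\gamma$ is constant, and $X_\gamma$ has a K\"ahler metric of non-negative Ricci curvature.
\end{stmt}

\Proof Choose an algebraic integer $d\neq 0$ in $K$ such that $\gamma(d)>0$ exactly for $\gamma\in{\mathcal P}$. The nodal cubic $y^2=x^2(x+d)$ is parametrized by
$$(x,y)=\bigl(t^2-d,\ t(t^2-d)\bigr).$$
The coordinate $z=(t+\sqrt d)/(t-\sqrt d)$ identifies its smooth locus with the multiplicative group. The flex at infinity is $z=1$.

Infinitely many primes divide the values of a non-constant integral polynomial. So we can choose rational integers $t_1,\dots,t_9$, larger than every $|\gamma(d)|^{1/2}$, with the following property. The norm of $t_i^2-d$ has a prime factor that divides neither the norm of $2d$ nor the norm of $t_j^2-d$ for any $j<i$. At a suitable place above this prime, $z_i=z(t_i)$ is not a unit, while $z_j$ is a unit for $j<i$. Hence $z_1,\dots,z_9$ are multiplicatively independent.

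Let $X$ be the blow-up of $\P^2$ at these nine points, $D\in|-K_X|$ the proper transform of the cubic, and $U=X\setminus D$. Let a curve on $X$ have degree $a$ and multiplicities $m_i$. If it is disjoint from $D$, its class is trivial on $D$, so $3a=\sum m_i$ and $\prod z_i^{m_i}=1$. This forces the class to be $0$. Therefore no $U_\gamma$ contains a complete curve.

The constant of $\OO_D(D)$ is $q=(z_1\cdots z_9)^{\pm1}$, which is not a root of unity. If $\gamma(d)>0$, then every $z_i$ is real and greater than $1$ for the positive square root, so $|q|\ne1$. If $\gamma(d)<0$, every $z_i$ has modulus $1$.

We now apply Theorem (5.4). By Yau's theorem \cite{Y}, a K\"ahler metric of non-negative Ricci curvature exists if and only if $-K_X$ has a smooth semipositive metric.

\begin{stmt}{Example (6.2)}
Take $K=\Q(\sqrt2)$, $d=\sqrt2$ and $t_i=3,4,\dots,11$. The norms $t_i^4-2$ have the new prime factors
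$$79,\ 127,\ 7,\ 647,\ 2399,\ 23,\ 937,\ 4999$$
for $t_i\le10$, and $11^4-2=14639$ is prime to the earlier norms. So $U$ is Stein for the embedding $\sqrt2>0$. It has no non-constant holomorphic function for the embedding $\sqrt2<0$.
\end{stmt}

\begin{stmt}{Remark (6.3)}
An algebraic number of modulus $1$ that is not a root of unity is Diophantine, by Baker's theorem. So Theorem {\rm (6.1)} can also be derived from \cite{K} and Baker's theorem. For general $q$, Theorems {\rm (5.2)} and {\rm (5.4)} are out of reach of that argument.
\end{stmt}

\end{document}
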